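\documentclass[12pt]{article}
\usepackage{times,a4wide,amsmath,latexsym,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bE}{{\mathbb E}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bproof}{\noindent{\bf Proof: }}
\newcommand{\eproof}{\hfill $\Box$\medskip}
\newcommand{\bremark}{\noindent{\bf Remark: }}
\newcommand{\eremark}{\medskip}

\begin{document}

\title{A short proof that the symmetric convexified Tsirelson space is of
weak cotype 2 but not of cotype 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the theorem of Casazza and Nielsen stated in the title from the
recursive formula for the Tsirelson norm and Milman's form of Dvoretzky's
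theorem.
\end{abstract}

\section*{Introduction}

The notion of weak cotype 2 goes back to V.D.\ Milman and G.\ Pisier
\cite{MP}, and its theory is developed in \cite{P}. It is strictly weaker
than cotype 2. The standard example, which comes from work of W.B.\ Johnson
\cite{J1,J2}, is the 2-convexification $T^2$ of Tsirelson's space $T$. The
basic reference for these two spaces is \cite{CS}.

P.G.\ Casazza and N.J.\ Nielsen \cite{CN} showed that the two properties
differ even among spaces with a symmetric basis: the symmetrization $S(T^2)$
of $T^2$ has weak cotype 2 and fails cotype 2. Their proof uses Bellenot's
theorem on subsequences of the Tsirelson basis, estimates for the Euclidean
distance of subspaces of $T^2$, the boundedness of the decreasing
rearrangement on $T$, a normability theorem of Kalton, and the factorization
theorem of Bourgain and Szarek. It ends with a case distinction and a
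volumetric count.

Here we prove their theorem, including the construction of the norm, without
quoting any of these results. There are two simplifications. First, one
induction (Lemma \ref{move}) supplies all the comparisons between Tsirelson
norms that are needed. Second, we work with the ellipsoid of maximal volume
instead of a given separated sequence. This lets us choose vectors which
vanish where the square function is largest, and weak cotype 2 then follows
from one chain of inequalities. The only substantial result we quote is
Milman's form of Dvoretzky's theorem, which is used in \cite{CN} as well.

Permuting the coordinates according to the square function is an idea of
\cite{CN}. Discarding an initial set of coordinates is Johnson's device for
$T^2$; see also \cite[Section 3]{ACK}. Other sources are indicated where they
are used.

The paper is arranged as follows. Section 1 contains the definitions and two
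classical facts on Euclidean structure. Section 2 contains the estimates for
the Tsirelson norm. In Section 3 we construct $S(T^2)$ and prove the two
halves of the theorem.

\section{Notation and Preliminaries}

All spaces are real. We write $c_{00}$ for the space of finitely supported
sequences $x=(x(i))_{i\ge1}$, $c_{00}^+$ for its positive cone and $(t_i)$
for the unit vectors. Moduli, squares and inequalities are understood
coordinatewise. For $I\subseteq\bN$, $Ix$ is the restriction of $x$ to $I$,
and $x$ {\em vanishes below} $k$ if $x(i)=0$ for all $i<k$. The
non-increasing rearrangement of $|x|$ is denoted by $x^*$, and the dilations
are defined by $(\Delta_mx)(i)=x(\lceil i/m\rceil)$.

Let $(g_j)$ be independent standard Gaussian variables. As in \cite{CN}, a
Banach space $X$ is of {\em cotype 2} if for some $M$ and all finite families
$(x_j)$ in $X$
\begin{equation}\label{cotype}
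\sum_j\|x_j\|^2\le M\,\bE\Big\|\sum_jg_jx_j\Big\|^2 .
\end{equation}
It is of {\em weak cotype 2} if there are $\delta>0$ and $C$ such that every
finite dimensional $E\subseteq X$ has a subspace $F$ with
$\dim F\ge\delta\dim E$ and $d(F,\ell_2^{\dim F})\le C$.

The following theorem is due to Milman \cite{M}; see
\cite[Theorem 2.6]{FLM} and, for the Gaussian form, \cite[Chapter 4]{P}.

\begin{Thm}\label{milman}
There is a universal $c>0$ with the following property. Let
$(E,\|\cdot\|)$ be a finite dimensional normed space, let
$\|\cdot\|_H\ge\|\cdot\|$ be a Euclidean norm on $E$ and let $(e_j)$ be an
orthonormal basis for it. Then $E$ has a subspace $F$ with
$$
\dim F\ge c\,\Big(\bE\Big\|\sum_jg_je_j\Big\|\Big)^2
\qquad\text{and}\qquad d(F,\ell_2^{\dim F})\le2 .
$$
\end{Thm}

We also use a version of the Dvoretzky--Rogers lemma \cite{DR}, with its
usual proof.

\begin{Lem}\label{dr}
Every $n$-dimensional normed space $(E,\|\cdot\|)$ has a Euclidean norm
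$\|\cdot\|_H\ge\|\cdot\|$ such that each subspace of dimension at least $n/2$
contains a vector $x$ with $\|x\|_H=1$ and $\|x\|\ge\frac12$.
\end{Lem}

\bproof
Let the unit ball of $\|\cdot\|_H$ be an ellipsoid of maximal volume in the
unit ball of $E$. Let $P$ be the orthogonal projection onto a subspace of
dimension $d\ge n/2$, and let $\varepsilon\in(0,1]$ be the maximum of $\|x\|$
on the Euclidean unit sphere of that subspace. The operator
$U=2^{-1/2}(\varepsilon^{-1}P+\mathrm{Id}-P)$ satisfies
$$
\|Ux\|\le2^{-1/2}\big(\|Px\|_H+\|x-Px\|_H\big)\le\|x\|_H .
$$
By maximality $1\ge\det U=2^{-n/2}\varepsilon^{-d}\ge(2\varepsilon)^{-n/2}$,
so $\varepsilon\ge\frac12$.
\eproof

\section{Convexified Tsirelson Space}

A family of non-empty finite subsets $E_1,\dots,E_k$ of $\bN$ is
{\em admissible} if $k\le\min E_1$ and $\max E_l<\min E_{l+1}$ for all $l<k$.

\begin{Def}
The Tsirelson norm \cite{FJ} is the lattice norm on $c_{00}$ which satisfies
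\begin{equation}\label{T}
\|x\|_T=\max\Big\{\|x\|_\infty,\ \tfrac12\sup\sum_{l=1}^k\|E_lx\|_T\Big\},
\end{equation}
where the supremum runs over all admissible families. The norm of the
convexified Tsirelson space is the lattice norm
$\|x\|_{T^2}=\|x^2\|_T^{1/2}$.
\end{Def}

In this section $\|\cdot\|$ means $\|\cdot\|_T$. Note that
$\|x\|\le\|x\|_1$. Let $\|z\|_{(k)}$ be the supremum of $\sum_l\|I_lz\|$ over
all families of at most $k$ disjoint intervals $I_l\subseteq\bN$. By
(\ref{T}),
\begin{equation}\label{cut}
\|z\|_{(k)}\le2\|z\|\qquad\text{if $z$ vanishes below $k$.}
\end{equation}
In particular $\|z\|_1\le2\|z\|$ if $z$ is supported in $[k,2k)$. Now let
$p\ge1$ and $a\ge0$ be integers. Since $2p\le2^p$, the $p+a$ intervals
$[2^lp,2^{l+1}p)$, $0\le l<p+a$, cover $[p,2^{a+1}p^2)$. Hence
\begin{equation}\label{short}
\|z\|_1\le2\big(\|z\|_{(p)}+a\|z\|\big)\le(2a+4)\|z\|
\qquad\text{if }\supp z\subseteq[p,2^{a+1}p^2).
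\end{equation}

\begin{Not}
For an arbitrary map $\pi:\bN\to\bN$ and $y\in c_{00}^+$ we put
$\pi y=\sum_iy(i)t_{\pi(i)}$. Thus $\|I(\pi y)\|_1=\|\pi^{-1}(I)y\|_1$ for
every $I\subseteq\bN$.
\end{Not}

The next lemma is the main estimate. The trick of strengthening an induction
on the Tsirelson norm by allowing a few extra cuts goes back to \cite{CJT}.

\begin{Lem}\label{move}
Let $a\ge0$ be an integer, $m=2^a$ and $C=2a+4$. Let
$y_1,\dots,y_r\in c_{00}^+$ and let $\pi_1,\dots,\pi_r:\bN\to\bN$ satisfy
$i\le m\pi_j(i)$ for all $i$ and $j$. If $z=\sum_j\pi_jy_j$ vanishes below
$r$, then
$$
\sum_{j=1}^r\|y_j\|\le C\|z\|_{(2r)}\le4C\|z\| .
$$
\end{Lem}

\bproof
The second inequality follows from (\ref{cut}). We prove the first, for all
$r$ at once, by induction on the largest cardinality of the supports of the
$y_j$. It is trivial if all $y_j$ are zero, and zero vectors may be deleted.
By (\ref{T}) we can place each $j$ in one of two cases.
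\begin{itemize}
\item[(a)] $\|y_j\|=y_j(i)$ for some $i$. We put $p_j=\pi_j(i)$ and $k_j=0$.
\item[(b)] $\|y_j\|=\frac12\sum_{l=1}^{k_j}\|E_{jl}y_j\|$ for an admissible
family of subsets $E_{jl}$ of $\supp y_j$. These subsets are proper, because
$\|y_j\|\ne\frac12\|y_j\|$. We put $p_j=\min\pi_j(\bigcup_lE_{jl})$.
\end{itemize}
In both cases $p_j\ge r$, since $z(p_j)>0$. Also $k_j\le mp_j$, since
$k_j\le i\le m\pi_j(i)$ for all $i\in\bigcup_lE_{jl}$.

Renumber so that $p_1\le\dots\le p_r$ and put $p_{r+1}=\infty$. For
$1\le h\le r$ let $q_h=2mp_h^2$ and split $[p_h,p_{h+1})$ into the (possibly
empty) intervals
$$
A_h=[p_h,p_{h+1})\cap[1,q_h),\qquad B_h=[p_h,p_{h+1})\cap[q_h,\infty).
$$
These $2r$ intervals partition $[p_1,\infty)$, and $A=\bigcup_hA_h$ contains
every $p_j$. Let $y_{jlh}$ be the restriction of $y_j$ to
$E_{jl}\cap\pi_j^{-1}(B_h)$. Then
\begin{equation}\label{split}
\|y_j\|\le\|A(\pi_jy_j)\|_1+\frac12\sum_{h=1}^r\sum_{l=1}^{k_j}\|y_{jlh}\| .
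\end{equation}
In case (a) this holds because $p_j\in A$. In case (b) it follows from the
triangle inequality, when we bound the norms of the restrictions to
$E_{jl}\cap\pi_j^{-1}(A)$ by their $\ell_1$-norms.

Fix $h$. If $j>h$, then $\pi_j(E_{jl})\subseteq[p_{h+1},\infty)$ and so
$y_{jlh}=0$. The number of non-zero vectors $y_{jlh}$ is therefore at most
$$
k_1+\dots+k_h\le r\,mp_h\le q_h/2 .
$$
Each of them has a smaller support than the corresponding $y_j$. Moreover
$z_h=\sum_{j,l}\pi_jy_{jlh}$ satisfies $0\le z_h\le B_hz$, so it vanishes
below $q_h$. The induction hypothesis and (\ref{cut}) give
$$
\sum_{j,l}\|y_{jlh}\|\le C\|z_h\|_{(q_h)}\le2C\|B_hz\| .
$$
Finally $\|A_hz\|_1\le C\|A_hz\|$ by (\ref{short}). Summing (\ref{split})
over $j$ we obtain
$$
\sum_j\|y_j\|\le\|Az\|_1+C\sum_h\|B_hz\|
\le C\sum_h\big(\|A_hz\|+\|B_hz\|\big)\le C\|z\|_{(2r)} .
$$
\eproof

Three choices of the maps $\pi_j$ give the inequalities we need. Up to
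constants all three are known. The first follows from the equivalence of $T$
with Johnson's modified space \cite{J1,CO}, the second is
\cite[Proposition VIII.a.8]{CS}, and the third follows from the spreading
estimate in \cite[Section 2]{CN}.

\begin{Cor}\label{three}
Let $y,y_1,\dots,y_r\in c_{00}^+$.
\begin{itemize}
\item[(1)] If $y_1,\dots,y_r$ vanish below $r$, then
$\sum_j\|y_j\|\le16\,\|\sum_jy_j\|$.
\item[(2)] $\|y^*\|\le48\,\|y\|$.
\item[(3)] $\|\Delta_{2^a}y\|\le8(a+2)2^a\|y\|$ for all integers $a\ge0$.
\end{itemize}
\end{Cor}

\bproof
(1) Take $a=0$ and let each $\pi_j$ be the identity.

(2) Write $y^*=y\circ\sigma$ with a permutation $\sigma$. We choose
$\pi(i)\in\{\sigma(1),\dots,\sigma(i)\}$ recursively so that $\pi(i)\ge i/2$
and no value is used more than twice. This is possible, since fewer than
$i/2$ of the $i$ candidates are smaller than $i/2$, and fewer than $i/2$ have
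already been used twice. As $y^*(i)\le y(\pi(i))$, we have $\pi y^*\le2y$.
Apply Lemma \ref{move} to $y^*$ with $r=a=1$.

(3) For $\pi(i)=\lceil i/2^a\rceil$ we have $\pi(\Delta_{2^a}y)=2^ay$. Apply
Lemma \ref{move} with $r=1$.
\eproof

We also need that the basis of $T$ is not equivalent to that of $\ell_1$. For
completeness we include the argument of Figiel and Johnson \cite{FJ}.

\begin{Prop}\label{small}
There are $y\in c_{00}^+$ with $\|y\|_1=1$ and $\|y\|$ arbitrarily small.
\end{Prop}

\bproof
Let $Q_N$ be the set of all $y\in c_{00}^+$ with $\|y\|_1=1$ which vanish
below $N$. The numbers $\alpha_N=\inf_{y\in Q_N}\|y\|$ increase to some
$\alpha\le1$. Fix $N$ and $\beta>\alpha$. Choose
$u_0,u_1,\dots,u_{2p}\in Q_N$ with successive supports and norms below
$\beta$, where $p=\max\supp u_0$. Put $v=\frac1{2p}\sum_{i=1}^{2p}u_i$ and
$y=u_0+v$. Then $\|y\|_\infty\le\beta$.

Let $E_1,\dots,E_k$ be admissible. If $k>p$, these sets miss $\supp u_0$, so
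$\frac12\sum_l\|E_ly\|\le\|v\|\le\beta$. If $k\le p$, then at least $p$ of
the vectors $u_1,\dots,u_{2p}$ meet at most one $E_l$. The quantity
$\frac12\sum_l\|E_lu_i\|$ is at most $\beta/2$ for these vectors and at most
$\beta$ for the others, so $\frac12\sum_l\|E_ly\|\le\beta+\frac34\beta$.
Since $y/2\in Q_N$, we get $2\alpha_N\le\|y\|\le\frac74\beta$. Letting
$N\to\infty$ and $\beta\to\alpha$ shows that $\alpha=0$.
\eproof

\section{Symmetric Convexified Tsirelson Space}

To replace $\|x^*\|_{T^2}$ by a norm we use the classical averaging method
for rearrangement invariant spaces (cf.\ \cite{Bo}). Put
$$
x^{**}(n)=\frac1n\sum_{i=1}^nx^*(i),\qquad\|x\|_s=\|x^{**}\|_{T^2},
$$
where the norm of an infinitely supported sequence is the supremum of the
norms of its finite restrictions.

\begin{Prop}\label{norm}
$\|\cdot\|_s$ is a permutation invariant lattice norm on $c_{00}$, and there
is a constant $K$ such that
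\begin{equation}\label{sandwich}
\|x^*\|_{T^2}\le\|x\|_s\le K\|x\|_{T^2}\qquad\text{for all }x\in c_{00}.
\end{equation}
\end{Prop}

\bproof
For each $n$ the map $x\mapsto x^{**}(n)$ is a permutation invariant lattice
norm, and $x^*\le x^{**}$. So only the right inequality requires proof. Since
$x^*$ is non-increasing,
$$
x^{**}(n)=\int_0^1x^*(\lceil nt\rceil)\,dt
\le\sum_{a\ge1}2^{-a}x^*(\lceil2^{-a}n\rceil),
$$
that is, $x^{**}\le\sum_{a\ge1}2^{-a}\Delta_{2^a}x^*$. Dilation and
rearrangement commute with squaring. Hence parts (3) and (2) of Corollary
\ref{three} give
$$
\|x\|_s\le\sum_{a\ge1}2^{-a/2}\sqrt{8(a+2)}\ \|x^*\|_{T^2}\le K\|x\|_{T^2}.
$$
\eproof

\begin{Def}
$S(T^2)$ is the completion of $(c_{00},\|\cdot\|_s)$. The unit vectors form a
1-symmetric basis of this space.
\end{Def}

\bremark
This is the space of \cite{CN}. Indeed, (\ref{sandwich}) applied to the
permutations of $x$ shows that $\|x\|_s$ is equivalent both to
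$\|x^*\|_{T^2}$ and to $\inf_\sigma\|x\circ\sigma\|_{T^2}$, the two
expressions used there. Moreover the completion contains every $x\in c_0$
with $\|x^*\|_{T^2}<\infty$. For such an $x$ the tails of $x^*$ tend to $0$
in $T^2$, since otherwise (\ref{cut}) would give $\|(x^*)^2\|_T=\infty$. By
(\ref{sandwich}), $x$ is then the $\|\cdot\|_s$-limit of its restrictions to
its largest coordinates.
\eremark

\begin{Prop}\label{notcotype}
$S(T^2)$ fails cotype 2.
\end{Prop}

\bproof
Suppose that (\ref{cotype}) holds. Let $y\in c_{00}^+$ with $\|y\|_1=1$ and
take $x_j=y(j)^{1/2}t_j$. We use $\|t_j\|_s\ge1$, (\ref{sandwich}), the
inequality $g_j^2\le\lambda+(g_j^2-\lambda)_+$ and
$\|\cdot\|_T\le\|\cdot\|_1$. For every $\lambda>0$ they give
$$
1\le MK^2\,\bE\Big\|\sum_jg_j^2y(j)t_j\Big\|_T
\le MK^2\big(\lambda\|y\|_T+\bE(g_1^2-\lambda)_+\big).
$$
This is false if we first take $\lambda$ large and then choose $y$ by
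Proposition \ref{small}.
\eproof

The following theorem completes the proof of the result of Casazza and
Nielsen.

\begin{Thm}\label{main}
$S(T^2)$ has weak cotype 2.
\end{Thm}

\bproof
Every finite dimensional subspace of $S(T^2)$ is 2-isomorphic to a subspace
of $(c_{00},\|\cdot\|_s)$, so it suffices to consider $E\subseteq c_{00}$.
Let $n=\dim E$, let $\|\cdot\|_H$ be given by Lemma \ref{dr}, and let $f(i)$
be the norm of the functional $x\mapsto x(i)$ on $(E,\|\cdot\|_H)$. Then
$f\in c_{00}^+$, and
\begin{equation}\label{square}
f^2=\sum_{j=1}^ne_j^2
\qquad\text{for every orthonormal basis $(e_j)$ of $E$.}
\end{equation}
Permutations of the coordinates are isometries, so we may assume that
$f=f^*$.

Put $r=\lceil n/4\rceil$. We choose, one at a time, orthonormal vectors
$x_1,\dots,x_r\in E$ which vanish below $r$ and satisfy
$\|x_j\|_s\ge\frac12$. Lemma \ref{dr} allows this, because each step imposes
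at most $2(r-1)<n/2$ linear conditions. By (\ref{square}) we have
$\sum_jx_j^2\le f^2$. Therefore (\ref{sandwich}) and Corollary
\ref{three}(1) yield
$$
\frac n{16}\le\sum_{j=1}^r\|x_j\|_s^2\le K^2\sum_{j=1}^r\|x_j^2\|_T
\le16K^2\|f^2\|_T\le16K^2\|f\|_s^2 ,
$$
where the last step uses $f=f^*$.

Let $G=\sum_{j=1}^ng_je_j$ for an orthonormal basis $(e_j)$ of $E$. By
(\ref{square}) the coordinate $G(i)$ is a centered Gaussian variable of
variance $f(i)^2$, so $\bE|G|=\sqrt{2/\pi}\,f$. By convexity of the norm,
$$
\bE\|G\|_s\ge\big\|\bE|G|\big\|_s=\sqrt{2/\pi}\,\|f\|_s
\ge\sqrt{2/\pi}\,\frac{\sqrt n}{16K}.
$$
Theorem \ref{milman} now gives a subspace $F\subseteq E$ with
$\dim F\ge cn/(128\pi K^2)$ and $d(F,\ell_2^{\dim F})\le2$.
\eproof

\end{document}
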